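\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Blowing down cmc tori to vortex filaments]{Blowing down sequences of constant mean curvature tori in $\R^3$ to vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask what constant mean curvature (cmc) tori of bounded spectral genus look like when they are shrunk so that their mean curvature tends to infinity. We show that in this limit the sinh-Gordon integrable system passes into the hierarchy of the vortex filament equation, with an error estimate that holds on the whole torus. When the limiting spectral curve is smooth we determine all limits of the tori, both as maps and as sets. Conversely, every doubly periodic finite-gap solution of the hierarchy is a uniform limit of cmc tori of one explicitly bounded spectral genus. In particular every closed finite-gap space curve is a soul, in the sense of Pinkall, of tori of fixed spectral genus. The main tools are a maximum principle on the spectral curve and a procedure that lowers the order of a flow by adding distant branch points.
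\end{abstract}

\maketitle

\section{Introduction}

Pinkall/Sterling \cite{PS}, Hitchin \cite{Hi} and Bobenko \cite{Bo} showed that a torus of constant mean curvature (cmc) in $\R^3$ is determined by algebraic data on a hyperelliptic spectral curve. Carberry, Klein and Schmidt \cite{CKS} asked whether rescaled solutions of this integrable system can converge to solutions of another one, and how the degeneration of the algebraic data is then related to that of the surfaces. They magnified tori of bounded spectral genus at points of large curvature, and found sufficient conditions for convergence to a minimal surface. They left open a second limit, at a coarser scale, in which whole tori should collapse onto a space curve. Such \emph{souls} go back to Pinkall, who conjectured that closed curves can be approximated by cmc tori (see \cite{Sch}), and who also proposed a link between cmc surfaces and the smoke ring flow \cite{Pi}. In this paper we establish the second limit for tori of bounded spectral genus, and we prove its converse.

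To be more precise, consider a torus with mean curvature $H>0$, spectral genus $g$ and Sym point $\lambda=1$. Let $\lambda_0=0,\lambda_1,\dots,\lambda_g$ be the branch points of its spectral curve in the unit disc, with multiplicity. We put
\begin{equation}\label{eq:aintro}
\kappa(\lambda)=2\mi H\,\frac{\lambda-1}{\lambda+1}
\quad\text{and}\quad
a(\kappa)=\prod_{j=0}^g\Bigl(1-\frac{\kappa}{\kappa(\lambda_j)}\Bigr)\Bigl(1-\frac{\kappa}{\overline{\kappa(\lambda_j)}}\Bigr),
\end{equation}
and call $a$ the \emph{spectral polynomial} of the torus. The parameter $\kappa$ scales like an inverse length, so shrinking the torus blows up its spectral curve at the Sym point. We study sequences $f_n$ of tori of spectral genus $g$ for which $H_n\to\infty$ and the spectral polynomials $a_n$ converge to a polynomial $a$, of degree $2e$ say. Every sequence of tori of bounded spectral genus with $H_n\operatorname{diam}f_n\to\infty$ has a subsequence that can be scaled in this way, with $e\ge1$.

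The limits will be solutions of the \emph{vortex filament equation}, or smoke ring flow,
\begin{equation}\label{eq:vfe}
\gamma_t=\gamma_s\times\gamma_{ss},\qquad|\gamma_s|=1,
\end{equation}
and of the higher flows that commute with it \cite{Ha,LP}. If $a$ has simple roots, then a finite-gap filament with spectral curve $y^2=a(\kappa)$ is moved by these flows through a real torus $\T^e$, up to translations in one fixed direction. The position of a marked point on the filament defines a real analytic map $\Psi:\T^e\to\R^3$, which we call the \emph{hull}.

Our first main result (Theorem~\ref{T:limit}) says that $f_n$ is uniformly close to a doubly periodic finite-gap solution of this hierarchy, and that in suitable linear coordinates a subsequence converges to a solution with spectral curve $y^2=a(\kappa)$. Under a non-degeneracy condition at the Sym point, which always holds if $e=g$, the limit solves \eqref{eq:vfe} itself. If $a$ has simple roots, then every uniform limit of linear parameterisations of the $f_n$ is the composition of a hull with a homomorphism $\R^2/\Z^2\to\T^e$, and every Hausdorff limit is the image of a subtorus under a hull. Our second main result (Theorem~\ref{T:converse}) says that all these limits occur, for tori of spectral genus at most $3e+3$. For instance, a closed finite-gap curve with smooth spectral curve is a soul of tori of spectral genus $2e+1$. At the scale $1/H_n$ the tori that we construct become round cylinders. So souls do not require the curvature blow-up of \cite{CKS}, which comes from branch points tending to $\lambda=0$. They come from branch points tending to the Sym point.

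There are two difficulties. The first is that the tori oscillate rapidly, and that their spectral curves may degenerate in any manner away from the Sym point. We bound the frame by a maximum principle on the spectral curve, with constants that do not depend on such degenerations. (For related bounds on the amplitude of finite-gap solutions of the nonlinear Schr\"odinger equation see \cite{BT}.) The second is that the closing conditions for a torus have to be solved exactly, with prescribed windings in $\T^e$. We solve them by adding distant pairs of branch points one at a time, in directions given by roots of Legendre polynomials. Each pair lowers the order of one of the two flows, and the last pair turns a periodic filament motion into a cmc torus.

The closest earlier result is due to Carberry, Kilian, Klein and Schmidt \cite{CKKS}. They blew up spectral curves of genus two at the Sym point and obtained elliptic spectral curves of the nonlinear Schr\"odinger equation. Our $\kappa$ is a multiple of their parameter. Constructing tori by adding handles goes back to Ercolani/Kn\"orrer/Trubowitz \cite{EKT} and Jaggy \cite{Ja}, and Calini/Ivey \cite{CI} used the opening of handles to construct iterated cables of filaments. The proof of Lemma~\ref{L:submersion} adapts the Whitham calculus of Carberry/Schmidt \cite{CS}. The closing conditions in Proposition~\ref{P:periods} are a form of those in \cite{Bo,GS}.

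In Section~\ref{Se:system} we describe filaments and cmc surfaces on a common phase space. This material is essentially known, apart from the form of the estimate in Proposition~\ref{P:frame}. In Section~\ref{Se:remove} we show that distant branch points can be removed with an error that is uniform in all times. In Section~\ref{Se:add} we show that they can be added without losing the closing conditions. Section~\ref{Se:main} contains the main results and examples.

\section{One integrable system for vortex filaments and cmc surfaces}\label{Se:system}

We identify $\R^3$ with $\mathfrak{su}(2)$ so that $u\times v=[u,v]$ and $\langle u,v\rangle=-2\operatorname{tr}(uv)$, and we extend both products complex bilinearly. Then $u^2=-\frac14\langle u,u\rangle$. The operator norm of a matrix is denoted by $\|\cdot\|$.

\medskip
{\bf Potentials and their flows.}
A \emph{potential} of degree $d$ is a polynomial $\xi=\sum_{j=0}^d\xi_j\kappa^j$ with $\xi_j\in\R^3$, $|\xi_0|=1$ and $\xi_d\neq0$. Its \emph{spectral polynomial} is
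\[
a=\langle\xi,\xi\rangle=\prod_{j=1}^d(1-\kappa/\kappa_j)(1-\kappa/\bar\kappa_j),\qquad\IM\kappa_j\ge0 .
\]
A real root of $a$ is a zero of $\xi$, and a zero of $\xi$ is a multiple root of $a$. With subscripts selecting powers of $\kappa$, we consider for $j=0,\dots,d$ the Lax equations
\begin{equation}\label{eq:lax}
\partial_j\xi=[\xi,A_j]=-[\xi,(\kappa^{1-j}\xi)_{\le0}],\qquad A_j=(\kappa^{1-j}\xi)_{>0}.
\end{equation}
They preserve the degree, $\xi_0$ and $a$. Since $a=|\xi|^2$ on $\R$ bounds the coefficients of $\xi$, the flows are complete. They commute, because
\[
\partial_iA_j-\partial_jA_i+[A_i,A_j]=\bigl[(\kappa^{1-i}\xi)_{\le0},(\kappa^{1-j}\xi)_{\le0}\bigr]_{>0}=0 .
\]
For $t\in\R^{d+1}$ let $\xi^t$ be the solution with initial value $\xi$, and define the \emph{frame} $F=F_\xi(t)$ by $\partial_jF=FA_j(\xi^t)$ and $F_\xi(0)=1$. It is entire in $\kappa$, has determinant $1$, is unitary for real $\kappa$, equals $1$ at $\kappa=0$, and satisfies $\xi^t=F^{-1}\xi F$. The Sym formula
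\[
\Phi_\xi(t)=\partial_\kappa F_\xi(t)\big|_{\kappa=0}
\quad\text{defines a map $\Phi_\xi:\R^{d+1}\to\R^3$ with}\quad\partial_j\Phi_\xi=\xi^t_j .
\]
It depends continuously on $\xi$. We call $t$ a \emph{period} of $\xi$ if $\xi^t=\xi$ and $\Phi_\xi(t)=0$. Then $\Phi_\xi(\,\cdot+t)=\Phi_\xi$.

\medskip
{\bf Vortex filaments.}
Let $d\ge1$ and $\partial_s=|\xi_d|^{-1}\partial_d$. The $s$-lines of $\Phi_\xi$ are unit speed curves with tangent $T=\xi_d/|\xi_d|$, called \emph{finite-gap curves}. Equation \eqref{eq:lax} for $j=d$ is the recursion $\partial_s\xi_i=\xi_{i-1}\times T$ of the filament hierarchy \cite{LP,CKPP}. In particular
\begin{equation}\label{eq:binormal}
|\xi_d|\,T\times T_s=\xi_{d-1}-\langle\xi_{d-1},T\rangle\,T,
\end{equation}
where $\langle\xi_{d-1},T\rangle$ is constant. So the restriction of $\Phi_\xi$ to the $(t_d,t_{d-1})$-plane solves \eqref{eq:vfe} after a linear change of variables. We say that $t$ has \emph{order} at most $m$ if $t_j=0$ for $j\le d-m$. The recursion and the constancy of $a$ express every $\xi_i$ by $T$ and its $s$-derivatives. Hence the length of a closed finite-gap curve gives a period of order one. Dividing $\xi$ by a common factor of its components does not change the curve, so we may always describe the curve by a potential without zeros.

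\medskip
{\bf Phases.}
Suppose that $a$ has no real roots, and let $X$ be the normalisation of the affine curve $y^2=a(\kappa)$. On a disc or annulus centred at $0$ that is free of roots, $y$ denotes the branch that is positive for $\kappa>0$.

A \emph{phase} is a holomorphic germ $q$ at $\kappa=0$, real on $\R$ and with $q(0)=0$, such that $\IM q$ continues to a harmonic function $h$ on $X$ which is odd in $y$ and has polynomial growth. Then $h$ vanishes over $\R$, and $\dd q=b\,\dd\kappa/y$ with a real polynomial $b$. We continue $q$ along the positive real axis to each annulus that is free of roots. By Schwarz reflection it is single-valued there. The \emph{time} $\tau_\xi(q)\in\R^{d+1}$ has the components
\begin{equation}\label{eq:time}
\tau_\xi(q)_j=\frac1{2\pi\mi}\oint\kappa^{j-2}\,\frac qy\,\dd\kappa,\qquad j=0,\dots,d,
\end{equation}
where the circle of integration encloses all roots of $a$. So $\tau_\xi(q)_j$ is the coefficient of $\kappa^{1-j}$ in the Laurent series of $q/y$. It does not change if we add to $q$ a constant, or $\kappa^2Py$ with a real polynomial $P$. For exactly one $P$ the phase $q+\kappa^2Py$ is \emph{reduced}, meaning that its quotient by $y$ is $O(\kappa)$ at $\infty$.

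\begin{lemma}\label{L:phase}
For each $t\in\R^{d+1}$ there is exactly one reduced phase $q_t$ with time $t$. It is linear in $t$, and near $\infty$ we have $q_t=p_ty+O(1)$ with $p_t=\sum_jt_j\kappa^{1-j}$.
\end{lemma}

\begin{proof}
A reduced phase with time $0$ is bounded near $\infty$. Then $h$ is bounded and harmonic on $X$, and hence zero. Given $t$, the compactification of $X$ carries exactly one meromorphic differential $\Theta$ with real periods which has the principal parts of $\dd(p_ty)$ over $\infty$ and no other poles. By uniqueness $\Theta$ is odd in $y$ and real with respect to $(\kappa,y)\mapsto(\bar\kappa,\bar y)$. So $\IM\Theta$ has a primitive that is odd under both involutions, and $q_t=\int_0\Theta$ is the required phase.
\end{proof}

{\bf An estimate for the frame.}
At a point of $X$ with $y\ne0$ let $\Pi=\frac12-\mi\xi/y$. This is the projection onto the eigenspace of $\xi$ with eigenvalue $\mi y/2$.

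\begin{proposition}\label{P:frame}
Let $t\in\R^{d+1}$ and $h=\IM q_t$. If no root of $a$ has modulus strictly between $|\kappa|/2$ and $2|\kappa|$, then at both points of $X$ over $\kappa$
\[
\|\Pi F_\xi(t)\|\le3^{d/2}e^{-h/2}\quad\text{and}\quad\|F_\xi(t)^{-1}\Pi\|\le3^{d/2}e^{h/2}.
\]
\end{proposition}

\begin{proof}
For $|\kappa|\ge1$ and $\sigma\in[0,1]$ we have $\sum_jt_jA_j(\xi^{\sigma t})=p_t\,\xi^{\sigma t}+O(1)$. Therefore $W(\sigma)=\Pi F_\xi(\sigma t)$ satisfies $W'=\frac\mi2p_ty\,W+W\cdot O(1)$. By Gronwall's inequality and Lemma~\ref{L:phase}, $\|\Pi F_\xi(t)\|e^{h/2}$ is bounded near $\infty$. Since $y\Pi$ is holomorphic on $X$, the function
\[
\log\|y\,\Pi F_\xi(t)\|+\frac h2-\sum_{j=1}^d\log|1-\kappa/\bar\kappa_j|
\]
is subharmonic and bounded above on the part of $X$ where $\IM\kappa>0$. It vanishes over $\R$, where $\Pi$ is an orthogonal projection and $F_\xi(t)$ is unitary. By the Phragm\'en--Lindel\"of principle it is non-positive. This means that
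\[
\|\Pi F_\xi(t)\|\,e^{h/2}\le\prod_{j=1}^d\Bigl|\frac{\kappa-\bar\kappa_j}{\kappa-\kappa_j}\Bigr|^{1/2}\qquad\text{for }\IM\kappa\ge0 .
\]
For $\IM\kappa\le0$ the same holds with $\kappa_j$ and $\bar\kappa_j$ interchanged. Under our hypothesis each quotient has modulus at most $3$, which gives the first inequality. The adjugate of $F^{-1}\Pi$ is $(1-\Pi)F$, it has the same norm, and $1-\Pi$ is the projection at the point $(\kappa,-y)$. This gives the second.
\end{proof}

\begin{proposition}\label{P:periods}
A time $t$ is a period of $\xi$ if and only if $q_t'(0)=0$ and
\[
E=\exp(q_t\,\xi/y)=\cos(q_t/2)+2\sin(q_t/2)\,\xi/y
\]
continues to an entire function of $\kappa$.
\end{proposition}

\begin{proof}
Suppose that $E$ is entire. Near $\infty$ the function $E^{-1}F_\xi(t)$ is the sum over both sheets of $e^{-\mi q_t/2}\,\Pi F_\xi(t)$, so it is bounded by Proposition~\ref{P:frame}. By Liouville's theorem $F_\xi(t)=E$. Hence $\xi^t=\xi$ and $\Phi_\xi(t)=q_t'(0)\xi_0$.

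Conversely, if $\xi^t=\xi$, then $\Pi F_\xi(t)=\nu\Pi$ with a holomorphic function $\nu$ on $X$ whose values on the two sheets are reciprocal. The function $\log|\nu|+h/2$ is harmonic and odd in $y$. It is bounded by Proposition~\ref{P:frame} and vanishes over $\R$, so it is zero. Thus $\nu=e^{\mi q_t/2}$, $F_\xi(t)=E$, and again $\Phi_\xi(t)=q_t'(0)\xi_0$.
\end{proof}

{\bf Angles and the hull.}
Now suppose that $a$ has simple roots. Join $0$ to $\kappa_1,\dots,\kappa_d$ by arcs in the closed upper half plane that meet only at $0$. For a real polynomial $b$ and $q=\int_0b\,\dd\kappa/y$ we define the \emph{angles}
\[
\theta_j(q)=\int_0^{\kappa_j}\dd q\in\C,\qquad j=1,\dots,d,
\]
by integration along these arcs. Near $\kappa_j$ we have
\begin{equation}\label{eq:local}
q=\theta_j(q)+y\varphi\quad\text{with $\varphi$ holomorphic in $\kappa$.}
\end{equation}
The loops along the arcs and their mirror images generate the fundamental group of the complement of the roots. Hence $q$ is a phase if and only if all its angles are real, $\exp(q\xi/y)$ is entire if and only if they lie in $2\pi\Z$, and $q/y$ is entire if they vanish.

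If a reduced phase has vanishing angles and $q'(0)=0$, then $q/y$ is entire, $O(\kappa)$ at $\infty$ and $O(\kappa^2)$ at $0$, and so it is zero. Thus $t\mapsto(\theta(q_t),q_t'(0))$ is a linear isomorphism of $\R^{d+1}$. By Proposition~\ref{P:periods} it maps the periods onto $2\pi\Z^d\times\{0\}$. The flow $t_0$ is the translation by $t_0\xi_0$ and has the phase $t_0\kappa y$. Therefore
\begin{equation}\label{eq:hull}
\Phi_\xi(t)=\Psi_\xi(\theta(q_t))+q_t'(0)\,\xi_0
\end{equation}
with a real analytic map $\Psi_\xi$ on $\T^d=\R^d/2\pi\Z^d$, the \emph{hull} of $\xi$. Differentials with real periods vary continuously with a smooth curve. So $\Psi_\xi$ depends continuously on $\xi$ when the arcs move continuously with the roots.

\medskip
{\bf Cmc tori.}
For $H>0$ put $\mu=-2\mi H$, and define the real linear map $\iota:\C\to\R^{d+1}$ by $\iota(z)_j=2\RE(z\mu^j)$.

\begin{proposition}\label{P:cmc}
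\begin{enumerate}
\item Let $f:\C/\Gamma\to\R^3$ be a conformal cmc torus with mean curvature $H$, spectral genus $g$ and $f(0)=0$. After multiplying the coordinate $z$ by a constant we have $f=\Phi_\xi\circ\iota$, where $\xi$ is a potential of degree $g+1$ without zeros and with the spectral polynomial \eqref{eq:aintro}. Moreover $\iota(\Gamma)$ consists of periods.
\item Let $\xi$ be a potential of degree $d$ such that $a$ has simple roots and $a(\mu)=0$. If $\iota$ maps a lattice $\Gamma$ to periods, then $\Phi_\xi\circ\iota$ is a cmc torus with mean curvature $H$, spectral genus $d-1$ and spectral polynomial $a$.
\item In both cases the function
\begin{equation}\label{eq:qtilde}
\tilde q_z=q_{\iota(z)}-\Bigl(\frac{z}{\kappa-\mu}+\frac{\bar z}{\kappa-\bar\mu}\Bigr)\kappa^2y
\quad\text{satisfies}\quad
\dd\tilde q_z=\frac{b_z\,\dd\kappa}{(1+\kappa^2/4H^2)\,y},
\end{equation}
where $z\mapsto b_z$ is an injective real linear map into the real polynomials of degree at most $\deg\xi$.
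\end{enumerate}
\end{proposition}

\begin{proof}
For any potential, $\sum_j\mu^jA_j=\frac{\kappa^2}{\kappa-\mu}\,\xi+\frac{\kappa}{1-\kappa/\mu}\,\xi(\mu)$. Hence $f=\Phi_\xi\circ\iota$ and $\xi^{\iota(z)}$ are the solution, with initial values $0$ and $\xi$, of
\begin{equation}\label{eq:cmclax}
f_z=\xi(\mu),\qquad\dd\xi=[\xi,A],\qquad A=\frac{\kappa\,f_z\,\dd z}{1-\kappa/\mu}+\frac{\kappa\,f_{\bar z}\,\dd\bar z}{1-\kappa/\bar\mu}.
\end{equation}

(1) We use the spectral theory as presented in \cite[Section~2]{CKS}. Let $F_\lambda$ be the extended frame of $f$, $\alpha_\lambda$ its connection form, and $\zeta_\lambda=\sum_{k=-1}^g\zeta_k\lambda^k$ the polynomial Killing field of minimal degree. This field is $\Gamma$-periodic, has no zeros and solves $\dd\zeta=[\zeta,\alpha_\lambda]$. On the unit circle $\lambda^{(1-g)/2}\zeta_\lambda$ lies in $\mathfrak{su}(2)$, and $\zeta_{-1}\dd z$ is the coefficient of $\lambda^{-1}$ in $\alpha_\lambda$. The Sym--Bobenko formula gives $F_1\zeta_{-1}F_1^{-1}=-\mi Hf_z$, and so
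\[
F_1(\alpha_\lambda-\alpha_1)F_1^{-1}=\mi H(1-\lambda^{-1})f_z\,\dd z+\mi H(\lambda-1)f_{\bar z}\,\dd\bar z .
\]
For $\lambda=(1-\kappa/\mu)/(1-\kappa/\bar\mu)$ this is the form $A$ in \eqref{eq:cmclax}. A positive constant multiple of $(1-\kappa/\bar\mu)^{g+1}\lambda\,F_1\zeta_\lambda F_1^{-1}$ is therefore a $\Gamma$-periodic family of potentials without zeros, which has the spectral polynomial \eqref{eq:aintro} and solves $\dd\xi=[\xi,A]$. Its value at $\kappa=\mu$ is a non-zero constant multiple of $f_z$, and rescaling $z$ makes the constant $1$.

(2) The vector $f_z=\xi(\mu)$ is isotropic, and it is non-zero because $\mu$ is a simple root. So $f$ is a conformal immersion. Evaluating \eqref{eq:cmclax} at $\kappa=\mu$ gives $f_{z\bar z}=\frac\mu2f_z\times f_{\bar z}$, which says that the mean curvature is $H$. Reversing the substitution in (1) produces a polynomial Killing field without zeros. Every polynomial Killing field is a polynomial multiple of the minimal one \cite[Lemma~2.4]{CKS}, so this field is minimal.

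(3) Near $\infty$ we have $z\kappa^2/(\kappa-\mu)=\sum_{j\ge0}z\mu^j\kappa^{1-j}$. So $\tilde q_z$ is bounded there by Lemma~\ref{L:phase}. Its only poles are at the simple roots $\mu$ and $\bar\mu$, and they are present for $z\neq0$.
\end{proof}

\section{Removing distant branch points}\label{Se:remove}

The following theorem makes no assumption on the multiplicities of the roots or on their distance from the real axis.

\begin{theorem}\label{T:remove}
For each $d$ there are constants $\varepsilon\in(0,\frac14)$ and $C$ with the following property. Let $\xi$ be a potential of degree $d$ and $\rho>0$. Suppose that $a$ has no real roots and no roots with $\varepsilon\rho<|\kappa|<\rho/\varepsilon$. Let $a^\circ$, with $a^\circ(0)=1$, be the factor of $a$ that contains the roots with $|\kappa|\le\varepsilon\rho$. Then there is a potential $\eta$ with spectral polynomial $a^\circ$ such that
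\[
|\Phi_\xi(t)-\Phi_\eta(Lt)|\le C/\rho\qquad\text{for all }t\in\R^{d+1}.
\]
Here the linear map $Lt=\tau_\eta(q_t)$ is given by \eqref{eq:time} for $\eta$, with a circle that separates the roots of $a^\circ$ from the other roots of $a$. It maps periods of $\xi$ to periods of $\eta$. Moreover $\eta=\sqrt{a^\circ/a}\;k_+\,\xi\,k_+^{-1}$, where $k_+$ is holomorphic for $|\kappa|<\rho$, $k_+(0)=1$ and $\|k_+^{\pm1}\|\le2$.
\end{theorem}

\begin{proof}
Let $\deg a^\circ=2e$. Write $y=u\,y^\circ$, where $(y^\circ)^2=a^\circ$, and $u$ is holomorphic without zeros for $|\kappa|<\rho/\varepsilon$ with $u(0)=1$. Over this disc $u$ identifies the spectral curves of $a$ and $a^\circ$. All implied constants depend only on $d$.

\emph{The potential.} By Proposition~\ref{P:frame} with $t=0$, the function $n=\xi/y$ is $O(1)$ for $2\varepsilon\rho\le|\kappa|\le\rho/2\varepsilon$. Its Laurent coefficients lie in $\mathfrak{su}(2)$. Consider the Banach algebra of Laurent series $\sum_ic_i\kappa^i$ with coefficients in the quaternions $\R\oplus\mathfrak{su}(2)$ and with norm $\sum_i\|c_i\|\rho^i$. By Cauchy's estimates we have $n=n_*+O(\varepsilon)$ in this algebra, where $n_*=n(\rho)$ is a real unit vector. Since $n^2=n_*^2=-\frac14$, the element $k=\frac12-2n_*n$ satisfies
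\[
k\,n=n_*\,k\quad\text{and}\quad k=1+O(\varepsilon).
\]
For small $\varepsilon$ the contraction principle gives a solution $v=O(\varepsilon)$ of $v+((k-1)(1+v))_{>0}=0$. Put $k_+=(1+v)^{-1}$ and $k_-=k(1+v)$. Then $k=k_-k_+$, the functions $k_+^{\pm1}$ are holomorphic for $|\kappa|<\rho$ with $k_+(0)=1$, and $k_-^{\pm1}$ are holomorphic and bounded for $|\kappa|>\rho$. We fix $\varepsilon$ so that also $\|k_+^{\pm1}\|\le2$. On the circle $|\kappa|=\rho$ we have
\[
\eta:=k_+\,(\xi/u)\,k_+^{-1}=y^\circ\,k_-^{-1}n_*k_- .
\]
So $\eta$ is entire and $O(\kappa^e)$ at $\infty$. It has trace-free quaternionic coefficients and $\langle\eta,\eta\rangle=a^\circ$. Hence it is a potential of degree $e$.

\emph{The phase.} Fix $t$ and expand $q_t/y^\circ=\sum_ic_i\kappa^i$ on the annulus. The function $\varphi=\sum_{i\ge2}c_i\kappa^i$ is real on $\R$ and holomorphic for $|\kappa|<\rho/\varepsilon$. Let $q^\circ=q_t-\varphi y^\circ$. Its imaginary part is harmonic and odd on the spectral curve over this disc. On the annulus $q^\circ=y^\circ\sum_{i\le1}c_i\kappa^i$, and this expression converges for all $|\kappa|>\varepsilon\rho$. So $q^\circ$ is the reduced phase of $\eta$ with time $Lt=(c_1,c_0,\dots,c_{1-e})$.

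\emph{The comparison.} The function
\[
G=F_\eta(Lt)^{-1}\exp(-\varphi\eta)\,k_+\,F_\xi(t)
\]
is holomorphic for $|\kappa|<\rho$ and continuous on the closed disc. The eigenprojections of $\eta$ are $\Pi^\circ=k_+\Pi k_+^{-1}$. So on the circle $|\kappa|=\rho$, summing over the two sheets,
\[
G=\sum\bigl(F_\eta(Lt)^{-1}\Pi^\circ\bigr)\,e^{-\mi\varphi y^\circ/2}\,k_+\,\bigl(\Pi F_\xi(t)\bigr).
\]
By Proposition~\ref{P:frame} each summand has norm at most
\[
2\cdot3^d\exp\tfrac12\IM(q^\circ+\varphi y^\circ-q_t)=2\cdot3^d .
\]
Cauchy's estimate gives $\|G'(0)\|\le4\cdot3^d/\rho$ and $\|k_+'(0)\|\le2/\rho$. Since $\varphi=O(\kappa^2)$, we have $G'(0)=\Phi_\xi(t)-\Phi_\eta(Lt)+k_+'(0)$. This proves the inequality.

Finally let $t$ be a period of $\xi$. Then $(q^\circ)'(0)=0$, and
\[
\exp(q^\circ\eta/y^\circ)=\exp(-\varphi\eta)\,k_+\exp(q_t\xi/y)\,k_+^{-1}
\]
is holomorphic for $|\kappa|<\rho$. The left-hand side is also holomorphic for $|\kappa|>\varepsilon\rho$. So $Lt$ is a period by Proposition~\ref{P:periods}.
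\end{proof}

\begin{corollary}\label{C:sequence}
Let $\xi_n$ be potentials of degree $d$ without real zeros which converge to a potential $\eta$ of degree $e<d$. Let $R_n$ be the smallest modulus among the $2(d-e)$ roots of $a_n$ that tend to $\infty$.
\begin{enumerate}
\item For large $n$ there are potentials $\eta_n\to\eta$ of degree $e$, and linear maps $L_n$ that send periods to periods, such that $|\Phi_{\xi_n}-\Phi_{\eta_n}\circ L_n|\le C/R_n$ on $\R^{d+1}$. The constant depends only on $d$.
\item Let the circle $|\kappa|=r$ enclose the roots of $\langle\eta,\eta\rangle$. For $k=1,2$ let $q_{n,k}$ be phases of $\xi_n$, and let $\psi_{n,k}$ be holomorphic for $|\kappa|\le r$. Suppose that $\dd(q_{n,k}-\kappa^2\psi_{n,k}\,y_n)$ converges uniformly on the circle to $\dd q_k$. Then, locally uniformly in $x\in\R^2$,
\[
\Phi_{\xi_n}\bigl(x_1\tau_{\xi_n}(q_{n,1})+x_2\tau_{\xi_n}(q_{n,2})\bigr)\to\Phi_\eta\bigl(x_1\tau_\eta(q_1)+x_2\tau_\eta(q_2)\bigr).
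\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:remove} with $\rho=\varepsilon R_n$. Since $\rho\to\infty$, both $k_+$ and $a_n^\circ/a_n$ tend to $1$ locally uniformly. Hence $\eta_n\to\eta$, which proves (1). The integrals that define $L_n$ do not change if we add to a phase a constant, or $\kappa^2y_n$ times a function holomorphic for $|\kappa|\le r$. Therefore $L_n\tau_{\xi_n}(q_{n,k})\to\tau_\eta(q_k)$, and (2) follows from (1).
\end{proof}

\section{Adding distant branch points}\label{Se:add}

A \emph{closed triple} $(\eta,b_1,b_2)$ of degree $e$ consists of a potential $\eta$ of degree $e$ whose spectral polynomial $a$ has simple roots, and of two non-zero real polynomials with $b_k(0)=0$ such that all angles of $q_k=\int_0b_k\,\dd\kappa/y$ lie in $2\pi\Z$. Its \emph{orders} are the pole orders $\deg b_k-e+1$ of $q_k$ at $\infty$. It is \emph{regular} if $b_1/\kappa$ and $b_2/\kappa$ are coprime. The times $\tau_\eta(q_k)$ are periods, so the triple defines a map
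\[
\R^2/\Z^2\to\R^3,\qquad x\mapsto\Phi_\eta\bigl(x_1\tau_\eta(q_1)+x_2\tau_\eta(q_2)\bigr).
\]
A sequence of closed triples, or of cmc tori parameterised linearly by $\R^2/\Z^2$, \emph{approximates} the triple if the maps converge uniformly to this map and the spectral polynomials converge to $a$.

We shall use three times the following consequence of Brouwer's fixed point theorem.

\smallskip\noindent
$(*)$ \emph{Let $\Lambda_\delta$ be continuous maps between finite-dimensional spaces that converge as $\delta\to0$, uniformly near a point $\sigma_0$, to a smooth map $\Lambda_0$ which is a submersion at $\sigma_0$. If $v_\delta\to\Lambda_0(\sigma_0)$, then for small $\delta$ the equations $\Lambda_\delta(\sigma_\delta)=v_\delta$ have solutions $\sigma_\delta\to\sigma_0$.}

\medskip
{\bf Deforming the spectral data.}
Fix $m_1,m_2\ge1$ with $m_1+m_2\ge4$. Let $\mathcal U$ be the manifold of real polynomials $(a,b_1,b_2)$ such that $a$ has degree $2e$ and simple non-real roots, $a(0)=1$, $\deg b_k\le e+m_k-1$ and $b_k(0)=0$. Put $\ell_k=\lim_{\kappa\to+\infty}\kappa^{1-m_k}b_k/y$.

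\begin{lemma}\label{L:submersion}
The locally defined map $(\theta(q_1),\theta(q_2),\ell_1,\ell_2):\mathcal U\to\C^{2e}\times\R^2$ is a submersion at each point where $b_1/\kappa$ and $b_2/\kappa$ are coprime and $(\ell_1,\ell_2)\ne0$.
\end{lemma}

\begin{proof}
Since $\dim\mathcal U=4e+m_1+m_2-2$, it suffices to show that the kernel of the derivative has dimension at most $m_1+m_2-4$. Take a vector in the kernel, and let a dot denote the derivative along it at fixed $\kappa$. The angles are stationary. So \eqref{eq:local} shows that $w_k=y\dot q_k$ is holomorphic at each root of $a$, with
\begin{equation}\label{eq:w}
w_k(\kappa_j)=-\dot\kappa_j\,b_k(\kappa_j).
\end{equation}
Hence $w_k$ is entire. From $\dot\ell_k=0$ we get $\dd\dot q_k=O(\kappa^{m_k-2})\,\dd\kappa$ at $\infty$, so $w_k$ is a real polynomial of degree at most $e+m_k-1$. It is divisible by $\kappa^2$ because $\dot b_k(0)=0$. By \eqref{eq:w},
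\[
Q=(w_1b_2-w_2b_1)/a
\]
is a real polynomial of degree at most $m_1+m_2-2$, and it is divisible by $\kappa^3$. Such polynomials form a space of dimension $m_1+m_2-4$.

It remains to show that $Q=0$ only for the zero vector. If $Q=0$, then $w_k=v\,b_k/\kappa$ with a polynomial $v$, by coprimality. One of the $\ell_k$ is non-zero, so $\deg v\le1$. One of the $b_k/\kappa$ is non-zero at $0$, so $\kappa^2$ divides $v$. Thus $v=0$ and $w_1=w_2=0$. As $b_1$ and $b_2$ do not both vanish at $\kappa_j$, \eqref{eq:w} gives $\dot a=0$. Then $\dot b_1=\dot b_2=0$.
\end{proof}

\begin{lemma}\label{L:lift}
Let $\eta$ be a potential of degree $e$ without zeros, with spectral polynomial $a$.
\begin{enumerate}
\item The map $\zeta\mapsto\langle\zeta,\zeta\rangle$, from $\R^3$-valued polynomials of degree at most $e$ to real polynomials of degree at most $2e$, is a submersion at $\eta$.
\item As $\delta\to0$ let $c_\delta\to c\in(-1,1)$, and let $a_\delta\to a$ be real polynomials of degree $2e$ with $a_\delta(0)=1$. Then there are potentials $\xi_\delta\to\eta$ of degree $e+1$ with the spectral polynomials $a_\delta\cdot(1-2c_\delta\delta\kappa+\delta^2\kappa^2)$.
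\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two generic real linear combinations $p_1,p_2$ of the components of $\eta$ are coprime and have degree $e$. Every polynomial of degree at most $2e$ then equals $p_1r_1+p_2r_2$ with $\deg r_k\le e$.

(2) Put $\xi=\zeta+\delta v\kappa^{e+1}$ with $v\in\R^3$, and divide the two highest coefficients of $\langle\xi,\xi\rangle$ by $\delta^2$ and $\delta$. As $\delta\to0$ the equations to be solved become
\[
|v|^2=|\eta_e|^2,\qquad\langle v,\zeta_e\rangle=-c\,|\eta_e|^2,\qquad\langle\zeta,\zeta\rangle=a .
\]
They have a solution with $\zeta=\eta$, and $v$ is not parallel to $\eta_e$ because $|c|<1$. By (1) the left-hand sides form a submersion there, and $(*)$ applies.
\end{proof}

{\bf Lowering the order of a flow.}
Let $P_n$ denote the Legendre polynomials.

\begin{proposition}\label{P:lower}
Consider a regular closed triple of degree $e$ whose orders, in either sequence, are $m\ge1$ and $n+1$, with $m+n\ge3$. Let $c$ be a root of $P_n$ with $P_m(c)\ne0$. Then the triple is approximated by regular closed triples of degree $e+1$ in which the order $n+1$ is replaced by $n$. The other order is $m$ or $m-1$, and it is $m$ if $P_{m-1}(c)\ne0$.
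\end{proposition}

\begin{proof}
Let $b_1$ have the order $m$. For $c\in(-1,1)$ put $s(x)=\sqrt{1-2cx+x^2}$ and $x_c=c+\mi\sqrt{1-c^2}$, and let
\[
I_j(c)=\int_0^{x_c}\frac{x^j\,\dd x}{s(x)},
\]
where the path runs from $0$ to $1$ and then along the unit circle. The path can be deformed into the real segment from $0$ to $c$ followed by a vertical segment. Laplace's formula therefore gives
\begin{equation}\label{eq:legendre}
\IM I_j(c)=\frac12\int_0^\pi\bigl(c+\mi\sqrt{1-c^2}\cos\phi\bigr)^j\,\dd\phi=\frac\pi2P_j(c).
\end{equation}
We also need that
\begin{equation}\label{eq:nonzero}
I_{j-1}(c)+\beta I_j(c)\ne0\qquad\text{for all $j\ge1$ and $\beta\in\R$.}
\end{equation}
To see this, write $x^{j-1}(1+\beta x)\,\dd x/s=\dd(Ss)+\gamma\,\dd x/s$ with $\gamma\in\R$ and a real polynomial $S$ of degree less than $j$. The integral is $-S(0)+\gamma I_0$. If it vanished, then $\gamma=0$ by \eqref{eq:legendre}, and so $S(0)=0$. Then $Ss=O(x^j)$ at $0$, which forces $S=0$. This is a contradiction.

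Now let $\sigma=(a,b_1,b_2,c,\beta)$ vary in $\mathcal U\times\R^2$, where $(m_1,m_2)=(m,n+1)$. Let $\sigma_0$ consist of the given triple, the given $c$, and $\beta=-P_{m-1}(c)/P_m(c)$. For small $\delta>0$ define
\[
\hat a=a\cdot s(\delta\kappa)^2,\qquad\hat b_1=(1+\beta\delta\kappa)\,b_1,\qquad\hat b_2=b_2 .
\]
As $\delta\to0$, the angles of $\hat q_k=\int_0\hat b_k\,\dd\kappa/\hat y$ at the roots of $a$ converge to $\theta(q_k)$. We join $0$ to the new root $x_c/\delta$ by the above path, scaled by $1/\delta$. The substitution $x=\delta\kappa$ shows that the angles of $\hat q_1$ and $\hat q_2$ at this root, multiplied by $\delta^m$ and $\delta^{n+1}$ respectively, converge to
\[
K_1=\ell_1\bigl(I_{m-1}(c)+\beta I_m(c)\bigr)\quad\text{and}\quad K_2=\ell_2\,I_n(c).
\]
All these limits are uniform near $\sigma_0$.

At $\sigma_0$ the numbers $K_1$ and $K_2$ are real by \eqref{eq:legendre}. The derivative of $(\ell_1,\beta,\ell_2,c)\mapsto(K_1,K_2)\in\C^2$ is invertible there. Indeed, $K_2$ does not depend on $(\ell_1,\beta)$. The derivatives $\partial K_k/\partial\ell_k$ are real, and non-zero by \eqref{eq:nonzero}. Finally $\IM\partial_\beta K_1=\frac\pi2\ell_1P_m(c)$ and $\IM\partial_cK_2=\frac\pi2\ell_2P_n'(c)$ are non-zero. Together with Lemma~\ref{L:submersion} this shows that $\sigma\mapsto(\theta(q_1),\theta(q_2),K_1,K_2)$ is a submersion at $\sigma_0$.

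The distances of $K_1$ from $2\pi\delta^m\Z$ and of $K_2$ from $2\pi\delta^{n+1}\Z$ tend to zero. By $(*)$ there are $\sigma_\delta\to\sigma_0$ for which the old angles keep their given values and the two new angles lie in $2\pi\Z$. Lemma~\ref{L:lift} provides potentials $\xi_\delta\to\eta$ with the spectral polynomials $\hat a$. The closed triples $(\xi_\delta,\hat b_1,\hat b_2)$ approximate the given one by Corollary~\ref{C:sequence}(2).

The polynomial $\hat b_2$ has the degree of the given $b_2$, so its roots converge to those of $b_2$. Since $\hat b_1\to b_1$, the new triples are regular for small $\delta$. Their second order is $n$. Their first order is $m$ if $\beta\ne0$, and $m-1$ otherwise.
\end{proof}

{\bf Passing to cmc tori.}
The last pair of branch points will be $\lambda=0$ and $\lambda=\infty$.

\begin{proposition}\label{P:last}
A regular closed triple of degree $e$ with the orders $1$ and $2$ is approximated by cmc tori of spectral genus $e$ with smooth spectral curves. Their mean curvatures tend to $\infty$, and their branch points $\lambda_1,\dots,\lambda_e$ tend to $1$.
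\end{proposition}

\begin{proof}
Let $(a,b_1,b_2)$ vary in $\mathcal U$ with $m_1=m_2=2$. For small $\delta=1/2H$ put
\[
\hat a=a\cdot(1+\delta^2\kappa^2)\quad\text{and}\quad\tilde q_k=\int_0\frac{b_k\,\dd\kappa}{(1+\delta^2\kappa^2)\,\hat y}.
\]
Near $\bar\mu=\mi/\delta$ we have $\tilde q_k=C_k+\varphi_k/\hat y$ with $\varphi_k$ holomorphic in $\kappa$. The constant $C_k$ is half the integral of $\dd\tilde q_k$ along a loop that runs from $0$ to $1/\delta$, goes around $\mi/\delta$, and returns the same way. The substitution $x=\delta\kappa$ gives, uniformly near the given triple,
\[
\delta^2C_k\to\frac{\ell_k}2\oint\frac{x\,\dd x}{(1+x^2)^{3/2}}=\ell_k .
\]
By Lemma~\ref{L:submersion} and $(*)$ there are $(a,b_1,b_2)$, converging to the given data as $\delta\to0$, such that the angles of $\tilde q_k$ at the roots of $a$ have their given values and $\RE C_k\in2\pi\Z$.

We have $\dd\tilde q_k=O(\kappa^{-2})\,\dd\kappa$ at $\infty$. So the integral of $\dd\tilde q_k$ around the union of all arcs and their mirror images is zero. This integral is $4\mi$ times a sum, with signs, of $\IM C_k$ and the imaginary parts of the old angles. Hence $C_k$ is real.

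There is a unique $z_k\in\C$ such that
\[
\hat q_k=\tilde q_k+\Bigl(\frac{z_k}{\kappa-\mu}+\frac{\bar z_k}{\kappa-\bar\mu}\Bigr)\kappa^2\hat y
\]
has no poles at $\mu$ and $\bar\mu$. Then $\hat q_k'(0)=0$, and the angles of $\hat q_k$ are the old ones and $C_k$. Since $\tilde q_k$ is bounded at $\infty$, $\hat q_k$ is the reduced phase with time $\iota(z_k)$. So $\iota(z_1)$ and $\iota(z_2)$ are periods of the potentials $\xi_\delta\to\eta$ given by Lemma~\ref{L:lift}. A real linear relation between $z_1$ and $z_2$ would, by Lemma~\ref{L:phase}, give one between $b_1$ and $b_2$. There is none, because their limits have different degrees.

By Proposition~\ref{P:cmc}(2) we obtain cmc tori of spectral genus $e$ with the lattices $\Z z_1+\Z z_2$. They approximate the triple by Corollary~\ref{C:sequence}(2). The roots of $a$ stay bounded while $H\to\infty$, so $\lambda_j\to1$ by \eqref{eq:aintro}.
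\end{proof}

{\bf Smoothing the spectral curve.}
The next lemma reduces potentials with multiple roots to the preceding situation.

\begin{lemma}\label{L:smooth}
Let $\eta$ be a potential without zeros. There are potentials $\eta_n\to\eta$ of the same degree whose spectral polynomials have simple roots, and every period of $\eta$ is a limit of periods of the $\eta_n$.
\end{lemma}

\begin{proof}
The $\eta_n$ exist by Lemma~\ref{L:lift}(1). Choose disjoint closed Jordan domains $D_i$ that are symmetric in the real axis and meet it only in negative numbers. Each of them shall contain in its interior exactly one of the distinct conjugate pairs of roots of $a$, and all roots shall be covered. Let $q$ be the reduced phase of a period. By reflection, $y$ and $q$ are single-valued outside the $D_i$.

Since $\eta$ has no zeros, Proposition~\ref{P:periods} shows that $\cos(q/2)$ and $\sin(q/2)/y$ are entire. Hence there are integers $N_i$ such that $(q-2\pi N_i)/y$ extends holomorphically to $D_i$. The function $q/(\kappa^2y)$ is holomorphic outside the $D_i$ and vanishes at $\infty$. By Cauchy's formula, we have there
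\[
q(\kappa)=\kappa^2y(\kappa)\sum_i\frac1{2\pi\mi}\oint_{\partial D_i}\frac{2\pi N_i\,\dd x}{x^2\,y(x)\,(\kappa-x)} .
\]
Define $q_n$ by the same formula with $y_n$ in place of $y$. It is real on $\R$ near $0$, and $(q_n-2\pi N_i)/y_n$ extends holomorphically to $D_i$ by the jump relation for Cauchy integrals. So $q_n$ is a reduced phase of $\eta_n$ with $q_n'(0)=0$ and with angles in $2\pi\Z$. Its time is a period, and it converges to $\tau_\eta(q)$.
\end{proof}

\section{Blowing down cmc tori to vortex filaments}\label{Se:main}

We first determine the scale at which a limit is to be expected.

\begin{proposition}\label{P:diameter}
There is a constant $C$, depending only on $g$, such that every cmc torus $f$ of spectral genus $g$ satisfies
\[
\operatorname{diam}f\le\frac{C}{\min_j|\kappa(\lambda_j)|}\le\frac{C}{H\min_j|\lambda_j-1|}.
\]
\end{proposition}

\begin{proof}
Write $f=\Phi_\xi\circ\iota$ and apply Theorem~\ref{T:remove} with $\rho=\varepsilon\min_j|\kappa(\lambda_j)|$. Then $\eta$ has degree $0$. So $\Phi_\eta\circ L\circ\iota$ is linear, and it vanishes on the lattice. Hence it is zero.
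\end{proof}

Thus $H_n\operatorname{diam}f_n\to\infty$ forces branch points to approach the Sym point, whatever happens at $\lambda=0$. If such tori of spectral genus $g$ are scaled so that the smallest root of $a_n$ has modulus $1$, then $H_n\to\infty$ and a subsequence of the $a_n$ converges to a non-constant polynomial.

From now on let $f_n:\C/\Gamma_n\to\R^3$ be cmc tori of spectral genus $g$ with $f_n(0)=0$ and $H_n\to\infty$, whose spectral polynomials converge to a polynomial $a$ of degree $2e$. Let $R_n\to\infty$ be the smallest modulus of the roots of $a_n$ that tend to $\infty$. For each $n$ the polynomials $b_z(2H_nx)$ from \eqref{eq:qtilde} form a real plane of polynomials in $x$ of degree at most $g+1$. After passing to a subsequence these planes converge to a plane $\mathcal B$. We define $m$ by requiring that $m+e-1$ be the largest order of vanishing at $x=0$ of a non-zero element of $\mathcal B$. Clearly $m\le g+2-e$.

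\begin{theorem}\label{T:limit}
After passing to a further subsequence there is a potential $\eta$ with spectral polynomial $a$ such that the following holds.
\begin{enumerate}
\item {\bf The tori are uniformly close to solutions of the filament hierarchy.} There are potentials $\eta_n\to\eta$ of degree $e$, and real linear maps $L_n:\C\to\R^{e+1}$ that send $\Gamma_n$ to periods of $\eta_n$, with
\[
\sup_\C|f_n-\Phi_{\eta_n}\circ L_n|\le C/R_n .
\]
The constant $C$ depends only on $g$.
\item {\bf In suitable coordinates the tori converge.} There are real linear isomorphisms $B_n:\R^2\to\C$ such that $f_n\circ B_n$ converges locally uniformly to $\Phi_\eta(x_1\bt_1+x_2\bt_2)$, where the times $\bt_1,\bt_2$ have order at most $m$. We always have $m\ge2$. If $e\ge1$ and $m=2$, and so in particular if $e=g$, then the $B_n$ can be chosen so that the limit solves the vortex filament equation \eqref{eq:vfe}.
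\item {\bf For a smooth limiting curve, every limit is given by the hull.} Suppose that $a$ has simple roots, and let $B_n:\R^2\to\C$ be any real linear isomorphisms.
\begin{enumerate}
\item The sets $f_n(\C)$ converge in the Hausdorff metric to $\Psi_\eta(K)$, where $K\subset\T^e$ is a subtorus.
\item If $f_n\circ B_n$ converges locally uniformly, then the limit is $\Psi_\eta\circ M$ for a continuous homomorphism $M:\R^2\to\T^e$.
\item If in addition $B_n(\Z^2)=\Gamma_n$, then $M$ can be chosen to be defined on $\R^2/\Z^2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Nothing is assumed about the branch points that escape in the parameter $\kappa$. They may collide, or tend to the unit circle, or tend to $\lambda=0$ as in \cite{CKS}. Suppose that none of them tends to the Sym point. Then $m=2$ means that in the limit, and in the unscaled parameter $x$, the two abelian integrals $\tilde q$ trace a plane curve which is immersed and has non-zero curvature at the Sym point. This is the non-degeneracy condition mentioned in the introduction. We do not classify the limits in arbitrary coordinates when $a$ has multiple roots, nor the limits at scales finer than that of Proposition~\ref{P:diameter}. In the first of these cases (1) and (2) still apply, and in the second Theorem~\ref{T:remove} does.
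\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:limit}]
Write $f_n=\Phi_{\xi_n}\circ\iota_n$ as in Proposition~\ref{P:cmc}. The $\xi_n$ are bounded because the $a_n$ are. So a subsequence converges to a potential $\eta$ with spectral polynomial $a$, and (1) follows from Corollary~\ref{C:sequence}(1).

To prove (2), choose $B_n$ so that the two polynomials $b_{n,1},b_{n,2}$ which \eqref{eq:qtilde} assigns to the columns of $B_n$ have orthonormal coefficient vectors. Along a subsequence they converge to linearly independent polynomials $b_1,b_2$. On each circle that encloses the roots of $a$, the differentials $\dd\tilde q_{n,k}$ converge to $\dd q_k=b_k\,\dd\kappa/y$. In particular $q_k$ is single-valued near $\infty$, and we take it real for large real $\kappa$. Corollary~\ref{C:sequence}(2) gives the convergence of $f_n\circ B_n$, with $\bt_k=\tau_\eta(q_k)$.

Let $b_{n,k,i}$ be the coefficient of $\kappa^i$ in $b_{n,k}$. After normalisation, a subsequence of $b_{n,k}(2H_nx)$ converges to a non-zero element of $\mathcal B$, which vanishes at $0$ to some order $v\le m+e-1$. Thus $|b_{n,k,i}|(2H_n)^i=O\bigl(|b_{n,k,v}|(2H_n)^v\bigr)$, and so $b_{n,k,i}\to0$ for $i>v$. Hence $\deg b_k\le m+e-1$. This means that $q_k$ has a pole of order at most $m$ at $\infty$, and that $\bt_k$ has order at most $m$.

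We claim that no non-trivial real combination $q$ of $q_1$ and $q_2$ is bounded at $\infty$. The corresponding functions $\IM\tilde q_n$ are harmonic and odd on the spectral curves over $|\kappa|<2H_n$. By the maximum principle, and in the limit, $\max_{|\kappa|=r}|\IM q|$ is non-decreasing for large $r$. If $q$ were bounded, this maximum would tend to $0$, and $q$ would be constant. This contradicts the independence of $b_1$ and $b_2$, and proves the claim. It follows that $m\ge2$. If $m=2$ and $e\ge1$, then a combination with time $0$ would be bounded. So $\bt_1$ and $\bt_2$ span the $(t_e,t_{e-1})$-plane, and \eqref{eq:binormal} completes the proof of (2).

Now let $a$ have simple roots. Since $L_n(\Gamma_n)$ consists of periods, the linear term in \eqref{eq:hull} vanishes on $L_n(\C)$. So (1) and the continuity of the hull give continuous homomorphisms $M_n:\C/\Gamma_n\to\T^e$ with
\begin{equation}\label{eq:close}
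\sup_\C|f_n-\Psi_\eta\circ M_n|\to0 .
\end{equation}
The images of the $M_n$ are subtori. A subsequence of them converges in the Hausdorff metric, and the limit is a closed connected subgroup $K$. This proves (a).

For (b), let $f$ be the limit. A subsequence of the graphs of $M_n\circ B_n$ converges, in the Chabauty topology, to a closed subgroup $\mathcal G\subset\R^2\times\T^e$. By \eqref{eq:close} we have $f(x)=\Psi_\eta(\theta)$ for all $(x,\theta)\in\mathcal G$. Since $\T^e$ is compact, $\mathcal G$ projects onto $\R^2$. Then so does its Lie algebra, and a linear section yields $M$.

For (c), take the graphs and their limit $\mathcal G$ in the compact group $\R^2/\Z^2\times\T^e$. The images of the graphs in the quotient by $\mathcal G$ are subgroups that shrink to the identity. A Lie group has no small subgroups, so the graphs lie in $\mathcal G$ for large $n$ in the subsequence. We take $M=M_n\circ B_n$ for one such $n$.
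\end{proof}

\begin{theorem}\label{T:converse}
Let $\eta$ be a potential of degree $e$ without zeros, with spectral polynomial $a$, and let $\bt_1,\bt_2$ be periods of $\eta$.
\begin{enumerate}
\item {\bf Every doubly periodic solution is a limit of tori.} There are cmc tori $f_n:\R^2/\Z^2\to\R^3$, parameterised linearly and of one spectral genus $g\le3e+3$, which converge uniformly to $\Phi_\eta(x_1\bt_1+x_2\bt_2)$. Their spectral curves are smooth, $H_n\to\infty$ and $a_n\to a$. Their Gauss curvatures satisfy $\sup|K_n|/H_n^2\to0$.
\item {\bf The classification is exact.} If $a$ has simple roots, then every set $\Psi_\eta(K)$ and every map $\Psi_\eta\circ M$ as in Theorem~\ref{T:limit}(3) is a limit of such tori, in the sense stated there.
\item {\bf Filaments need fewer branch points.} If $a$ has simple roots and $\bt_1\neq0$ has order one, then in (1) we can achieve $g=2e+1$.
\end{enumerate}
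\end{theorem}

\begin{proof}
By Lemma~\ref{L:smooth} and a diagonal argument we may assume that $a$ has simple roots. We first represent the two periods by a regular closed triple. Adding $\kappa^2Py$ to a phase changes neither its time nor its angles, and it adds
\[
(2a+\tfrac12\kappa a')P+\kappa aP'
\]
to $b/\kappa$. At any given point of $\C$ this expression is non-zero for $P=1$ or for $P=\kappa$, because $a(0)=1$ and the roots of $a$ are simple. Put $q_1=q_{\bt_1}+\kappa^2y$ and $q_2=q_{\bt_2}+\kappa^2Py$, with a generic real polynomial $P$ of degree $2$. Then $b_2/\kappa$ vanishes at none of the roots of $b_1/\kappa$. We obtain a regular closed triple with the orders $\{e+2,e+4\}$. In the situation of (3) we take instead $q_1=q_{\bt_1}$ and $\deg P=1$, and obtain the orders $\{1,e+3\}$.

Proposition~\ref{P:lower} allows the following changes of the orders.
\begin{itemize}
\item[(i)] From $\{m,n+1\}$ to $\{m,n\}$ if $n>m$. Take the largest root $c$ of $P_n$. It exceeds all roots of $P_m$ and $P_{m-1}$.
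\item[(ii)] From $\{n+1,n+2\}$ to $\{n,n+2\}$ if $n\ge2$. Take a root $c\ne0$ of $P_n$. Then $P_{n+1}(c)\ne0$, and $(n+2)P_{n+2}(c)=(2n+3)\,c\,P_{n+1}(c)\ne0$.
\item[(iii)] From $\{2,4\}$ to $\{1,4\}$ or $\{1,3\}$. Take the root $c=0$ of $P_1$, for which $P_4(c)\neq0$.
\end{itemize}
Alternating (i) and (ii) leads from $\{e+2,e+4\}$ to $\{2,4\}$. Then (iii) and (i) lead to $\{1,2\}$. Each step raises the degree by one and lowers the sum of the orders by at least one. So there are at most $2e+3$ steps, and the final degree is at most $3e+3$. Starting from $\{1,e+3\}$ we use only (i), exactly $e+1$ times, and the final degree is $2e+1$.

Proposition~\ref{P:last} and a diagonal argument now give the tori, and along a subsequence their spectral genus is constant. We can arrange that their branch points $\lambda_1,\dots,\lambda_g$ tend to $1$. Let $e^\omega\dd z\,\dd\bar z$ be the metric and $Q\,\dd z^2$ the Hopf differential of such a torus. By \cite[Proposition~2.11]{CKS}, $He^\omega/2|Q|$ lies between $\prod_{j\ge1}|\lambda_j|$ and its inverse. Since $K=H^2-4|Q|^2e^{-2\omega}$, we get $\sup|K_n|/H_n^2\to0$. This proves (1) and (3).

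By \eqref{eq:hull}, part (1) covers all maps $\Psi_\eta\circ M$ with $M$ defined on $\R^2/\Z^2$. Every continuous homomorphism $\R^2\to\T^e$ is a locally uniform limit of homomorphisms that are trivial on a lattice. Every subtorus is a Hausdorff limit of closed one-parameter subgroups. So (2) follows by another diagonal argument.
\end{proof}

\begin{example}[Smoke rings]
By \eqref{eq:hull}, a finite-gap solution of \eqref{eq:vfe} with smooth spectral curve is of the form $\Psi_\eta\circ M$ if and only if it is bounded. So the bounded solutions are locally uniform limits of cmc tori of bounded spectral genus whose spectral polynomials converge. By Proposition~\ref{P:diameter} the unbounded solutions are not.

Consider the case $g=e=2$ of Theorem~\ref{T:limit}, which belongs to the blow-up of spectral curves studied in \cite{CKKS}. The flow $t_1$ rotates the potential about the constant vector $\eta_0$, so it moves the filament by a screw motion. The limit is bounded, so this motion is a rotation. Hence these tori converge to a surface swept out by a filament that rotates rigidly about an axis.
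\end{example}

\begin{example}[Souls]
Let $\gamma:\R/\Z\to\R^3$ be a closed finite-gap curve of constant speed, given by a potential of degree $e$ without zeros. Take for $\bt_1$ its period of order one, and $\bt_2=0$. Theorem~\ref{T:converse} gives cmc tori of fixed spectral genus with $f_n(x_1,x_2)\to\gamma(x_1)$ uniformly. So $\gamma$ is a soul. (If the genus is allowed to grow, this can be combined with Grinevich's approximation of closed curves by finite-gap ones \cite{Gr}.)

Suppose that $a$ has simple roots. Then the spectral genus can be taken to be $2e+1$. If the triple with $q_1=q_{\bt_1}$ and $q_2=\kappa^2y$ is regular, then it has the orders $\{1,e+2\}$, and the proof gives $g=2e$. For the unit circle we have $a=1+\kappa^2$, $b_1=2\pi\kappa$ and $b_2=\kappa(2+3\kappa^2)$. So the circle is a soul of tori of spectral genus $2$, the least that a cmc torus in $\R^3$ can have.

The value $2e$ cannot be lowered for tori that collapse in this way, that is, for which $L_n$ in Theorem~\ref{T:limit} annihilates a non-zero $z_n\in\Gamma_n$. In that case the phase $q^\circ$ in the proof of Theorem~\ref{T:remove} is zero, so $\tilde q_{z_n}/(\kappa^2y_n)$ is holomorphic for $|\kappa|<R_n$. After normalising $b_{z_n}$ we obtain a limit $q=\kappa^2Py$ with a polynomial $P\ne0$. Its pole order is at least $e+2$ and at most $g+2-e$. Hence $g\ge2e$.
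\end{example}

\begin{thebibliography}{CKKS}

\bibitem[BT]{BT} M.~Bertola and A.~Tovbis, \emph{Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 354 (2017), 525--547.

\bibitem[Bo]{Bo} A.~I.~Bobenko, \emph{All constant mean curvature tori in $\R^3$, $S^3$, $H^3$ in terms of theta-functions}, Math. Ann. 290 (1991), 209--245.

\bibitem[CI]{CI} A.~Calini and T.~Ivey, \emph{Finite-gap solutions of the vortex filament equation: isoperiodic deformations}, J. Nonlinear Sci. 17 (2007), 527--567.

\bibitem[CKKS]{CKKS} E.~Carberry, M.~Kilian, S.~Klein and M.~U.~Schmidt, \emph{The space of genus two spectral curves of constant mean curvature tori in $\R^3$}, arXiv:2110.00436.

\bibitem[CKS]{CKS} E.~Carberry, S.~Klein and M.~U.~Schmidt, \emph{Blowing up sequences of constant mean curvature tori in $\R^3$ to minimal surfaces}, arXiv:2110.01574.

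\bibitem[CS]{CS} E.~Carberry and M.~U.~Schmidt, \emph{The prevalence of tori amongst constant mean curvature planes in $\R^3$}, J. Geom. Phys. 106 (2016), 352--366.

\bibitem[CKPP]{CKPP} A.~Chern, F.~Kn\"oppel, F.~Pedit and U.~Pinkall, \emph{Commuting Hamiltonian flows of curves in real space forms}, in: Integrable Systems and Algebraic Geometry, Vol.~1, Cambridge University Press, 2020.

\bibitem[EKT]{EKT} N.~M.~Ercolani, H.~Kn\"orrer and E.~Trubowitz, \emph{Hyperelliptic curves that generate constant mean curvature tori in $\R^3$}, in: Integrable Systems (Luminy, 1991), Progr. Math. 115, Birkh\"auser, 1993.

\bibitem[Gr]{Gr} P.~G.~Grinevich, \emph{Approximation theorem for the self-focusing nonlinear Schr\"odinger equation and for the periodic curves in $\R^3$}, Physica D 152--153 (2001), 20--27.

\bibitem[GS]{GS} P.~G.~Grinevich and M.~U.~Schmidt, \emph{Closed curves in $\R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation}, arXiv:dg-ga/9703020.

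\bibitem[Ha]{Ha} H.~Hasimoto, \emph{A soliton on a vortex filament}, J. Fluid Mech. 51 (1972), 477--485.

\bibitem[Hi]{Hi} N.~J.~Hitchin, \emph{Harmonic maps from a 2-torus to the 3-sphere}, J. Differential Geom. 31 (1990), 627--710.

\bibitem[Ja]{Ja} C.~Jaggy, \emph{On the classification of constant mean curvature tori in $\R^3$}, Comment. Math. Helv. 69 (1994), 640--658.

\bibitem[LP]{LP} J.~Langer and R.~Perline, \emph{Poisson geometry of the filament equation}, J. Nonlinear Sci. 1 (1991), 71--93.

\bibitem[Pi]{Pi} U.~Pinkall, \emph{Constant mean curvature surfaces and smoke ring flow}, DFG project 179877155 (2010--2013).

\bibitem[PS]{PS} U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. 130 (1989), 407--451.

\bibitem[Sch]{Sch} M.~U.~Schmidt, \emph{The soul curve of cmc tori}, DFG project 414903103 (2018--2021), abstract of the final report.

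\end{thebibliography}

\end{document}
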